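\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defe}[thm]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\bC}{\mathbb C}\nc{\bZ}{\mathbb Z}\nc{\bQ}{\mathbb Q}\nc{\bR}{\mathbb R}
\nc{\bF}{\mathbb F}\nc{\bA}{\mathbb A}\nc{\bP}{\mathbb P}\nc{\bGm}{\mathbb G_m}
\nc{\bI}{\mathbf I}\nc{\bG}{\mathbf G}
\nc{\cO}{\mathcal O}\nc{\cX}{\mathcal X}\nc{\cZ}{\mathcal Z}\nc{\cY}{\mathcal Y}
\nc{\cE}{\mathcal E}\nc{\cF}{\mathcal F}\nc{\cL}{\mathcal L}\nc{\cK}{\mathcal K}
\nc{\cA}{\mathcal A}\nc{\fg}{\mathfrak g}\nc{\fu}{\mathfrak u}
\nc{\LG}{\check G}\nc{\LK}{\check K}\nc{\LM}{\check M}\nc{\LT}{\check T}\nc{\LX}{\check X}
\nc{\rP}{\mathrm P}\nc{\rW}{\mathrm W}
\nc{\Perv}{\on{Perv}}\nc{\Rep}{\on{Rep}}\nc{\Irr}{\on{Irr}}\nc{\Loc}{\on{Loc}}
\nc{\Hom}{\on{Hom}}\nc{\End}{\on{End}}\nc{\Ext}{\on{Ext}}\nc{\Ind}{\on{Ind}}
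\nc{\IC}{\mathrm{IC}}\nc{\CT}{\mathrm{CT}}\nc{\Gr}{\mathrm{Gr}}\nc{\Hk}{\mathrm{Hk}}
\nc{\Bun}{\mathrm{Bun}}\nc{\Temp}{\mathrm{Temp}}\nc{\pH}{{}^p\!H}

\begin{document}

\title{Loop symmetric spaces and modular representations of symmetric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Yi matched the irreducible equivariant local systems on a loop symmetric space with the irreducible complex representations of the dual symmetric subgroups. We show that such a matching exists over every field of characteristic different from two, and that it comes from a geometric Satake equivalence over $\bZ[1/2]$, compatible with the Hecke action. The result holds for every reductive group, including at bad odd primes. We show that it fails at the prime two.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $G$ be a connected reductive group over $\bC$, with dual group $\LG$ over $\bZ$, and put $F=\bC((t))$ and $\cO=\bC[[t]]$. The double cosets $G(\cO)\backslash G(F)/G(\cO)$ index the irreducible representations of $\LG$ over any field. Behind this fact lies the equivalence of Mirkovi\'c and Vilonen \cite{MV}
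\begin{equation}\label{MV}
\Perv(G(\cO)\backslash G(F)/G(\cO),k)\cong\Rep(\LG_k),
\end{equation}
valid for every commutative Noetherian ring $k$ of finite global dimension. All our coefficient rings are of this kind, and $\Rep$ means representations that are finitely generated over $k$.

This paper proves the counterpart of \eqref{MV} for real groups. Let $\theta_0$ be a pinned involution of $G$ and put $\theta(\gamma)(t)=\theta_0(\gamma(-t))$. The group $G(F)$ acts on the loop symmetric space
\[X^\theta(F)=\{\gamma\in G(F)\mid\gamma\theta(\gamma)=1\}\]
by $g\cdot\gamma=g\gamma\theta(g)^{-1}$. Let $\check\theta$ be the pinned involution of $\LG$ that acts on weights by $-w_0\theta_0$. A \emph{pure involution} is an element of the coset $\LG(\bC)\check\theta$ whose square is $2\check\rho(-1)$, where $2\check\rho$ is the sum of the positive coroots of $\LG$. Let $I$ be the set of their conjugacy classes, and let $\LK_i$, $i\in I$, be their centralizers. If $G$ is simply connected, $I$ is the set of all inner forms of $\check\theta$. Using Vogan's minimal $K$-types, Chen and Yi \cite[Theorems 1, 2 and 16]{CY3} obtained bijections
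\begin{equation}\label{CY}
\Loc(\Bun_G(\bP^1)_\eta(\bR))\cong\Loc_G(\Temp(G,\theta_0))\cong\Loc_{G(\cO)}(X^\theta(F))\cong\bigsqcup_{i\in I}\Irr(\LK_{i,\bC}).
\end{equation}
The first three sets consist of the irreducible equivariant local systems on bundles on the twistor $\bP^1$, on tempiric parameters, and on $G(\cO)$-orbits.

Our main theorem lifts the last bijection to categories, with integral coefficients.

\begin{thm}\label{main}
Each $\LK_i$ has a smooth model over $\bZ[1/2]$, the fixed point scheme of an involution of $\LG_{\bZ[1/2]}$, such that the following holds. For every coefficient ring $k$ in which $2$ is invertible, there is an equivalence of abelian categories
\[\Perv(G(\cO)\backslash X^\theta(F),k)\cong\bigoplus_{i\in I}\Rep(\LK_{i,k}).\]
It is an equivalence of module categories: the Hecke action of a $k$-projective $V\in\Rep(\LG_k)$ is t-exact and corresponds to the tensor product with the restrictions of $V$.
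\end{thm}

For $a\in\Loc_{G(\cO)}(X^\theta(F))$, let $\Delta_{a,k}$ and $\IC_{a,k}$ be the perverse $!$-extension and the intermediate extension of $a$, with coefficients in $k$. Passing to simple objects, we obtain:

\begin{thm}\label{bijections}
For every field $k$ of characteristic different from $2$, there is a bijection
\[\Loc_{G(\cO)}(X^\theta(F))\cong\bigsqcup_{i\in I}\Irr(\LK_{i,k}),\qquad a\mapsto L_{a,k}.\]
Thus $\bC$ may be replaced by $k$ in \eqref{CY}. If $k$ has characteristic $p>2$, the multiplicity of $L_{b,k}$ in the reduction of $L_{a,\bQ}$ modulo $p$ is $[\Delta_{a,k}:\IC_{b,k}]$. In particular, the decomposition matrices of the $\LK_i$ are unitriangular for the closure order on orbits.
\end{thm}

One would like to have Theorem \ref{main} for all rings, as in \eqref{MV}. This is impossible, whichever integral models are chosen.

\begin{thm}\label{two}
Let $G=\mathrm{SL}_2$. If $2$ is not invertible in $k$, then $\Perv(G(\cO)\backslash X^\theta(F),k)$ is not equivalent, as a module category, to a direct sum of categories $\Rep(K)$ with $K\subset\LG_k$ flat closed subgroup schemes.
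\end{thm}

Earlier work on these categories uses coefficients of characteristic zero. There the equivalence of module categories was conjectured in \cite[Conjectures 3 and 20]{CY3}. Chen \cite{C1} described the quasi-split block for simply connected $G$, at the derived level. Chen and Yi \cite[Theorems 36 and 37]{CY2} proved that the category is semisimple, which turns \eqref{CY} into an equivalence of abelian categories. Its compatibility with the Hecke action is announced in \cite[Theorem 2.6]{C2}. We claim no priority for $k=\bC$. We prove that case in Section \ref{s:zero} because we need it for a functor defined over $\bZ[1/2]$. Our construction does not use minimal $K$-types, and we do not show that our bijection for $k=\bC$ is the one in \eqref{CY}. Nor do we treat the central twists of \cite[Section 7]{CY3}.

In positive characteristic the categories are not semisimple in general, and the task is to match extensions. We use fusion to let the scheme of involutions of $\LG$ act on perverse sheaves (Section \ref{s:fusion}). Any sheaf in the $i$-th block then defines a functor from $\Rep(\LK_i)$. The sheaf corresponding to the trivial representation is found in Section \ref{s:compact}. It is studied through a constant term functor (Section \ref{s:CT}) to a Levi subgroup whose dual carries a compact form, where the Casselman--Shalika equivalence of \cite{BGMRR} applies. Over $\bC$, full faithfulness comes from convexity in the Bruhat--Tits building. The passage to odd characteristic in Section \ref{s:integral} rests, as in \cite{MV}, on the freeness of top cohomology groups. It uses no parity vanishing in positive characteristic, which is why bad primes cause no difficulty. Theorem \ref{two} is proved in Section \ref{s:SL2}.

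\section{Loop symmetric spaces}
Put $R=\bZ[1/2]$, $X=X^\theta(F)$ and $\cX=G(\cO)\backslash X$. For a $\theta_0$-stable subgroup $H$ we have likewise $X_H$ and $\cX_H$. Let $T\subset B$ come from the pinning and let $\rW$ be the Weyl group. Fix a Euclidean norm on $X_*(T)_\bR$ invariant under $\rW$ and $\theta_0$.

For $\gamma\in X$, let $\theta_\gamma=\on{Ad}_\gamma\circ\theta$. If $u$ lies in a $\theta_\gamma$-stable unipotent or pro-unipotent group and $u\gamma\in X$, then $\theta_\gamma(u)=u^{-1}$, and hence
\begin{equation}\label{sqrt}
u\gamma=u^{1/2}\cdot\gamma.
\end{equation}

\subsection{Orbits}
A tempiric parameter amounts to a cocharacter $\lambda$ of $G$ and an element $y\in G$ with $y\theta_0(y)=\lambda(-1)$ and $y\theta_0(\lambda)y^{-1}=\lambda^{-1}$. We use the following results of Chen and Yi.
\begin{itemize}
\item[(O1)] The map $(\lambda,y)\mapsto t^\lambda y$ identifies conjugacy classes of tempiric parameters with $G(\cO)$-orbits on $X$. The stabilizer of $t^\lambda y$ is an extension of the centralizer $Z_G(\lambda,y)$ by a pro-unipotent group. The orbits in a given double coset are open in their union. See \cite[Theorem 9]{CY3} and \cite[Section 3.1]{CY1}.
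\item[(O2)] $G(F)$ acts transitively on $X$ \cite[Proposition 25]{CY1}.
\item[(O3)] For the Iwahori subgroup attached to $B$ or to its opposite, each $G(\cO)$-orbit contains finitely many Iwahori orbits, and each of these meets $N_G(T)(F)$ \cite[Theorem 35]{CY1}.
\end{itemize}
The group $Z_G(\lambda,y)$ is a symmetric subgroup of $Z_G(\lambda)$, so its component group is an elementary abelian $2$-group. An element $a$ of $\Pi=\Loc_{G(\cO)}(X)$ is therefore an orbit $X_a\subset G(\cO)t^{\lambda_a}G(\cO)$, with $\lambda_a$ dominant, and a local system $\cL_a$ of rank one with monodromy $\pm1$. The fibres of $a\mapsto\lambda_a$ have bounded size. If $X_b$ lies in the boundary of $X_a$, then $|\lambda_b|<|\lambda_a|$.

Let $M$ be a $\theta_0$-stable standard Levi subgroup. Let $\xi_M$ be the sum of its positive coroots, $w_M$ its longest element, and $n_M$ the Tits lift of $w_M$. Since $\theta_0(n_M)=n_M$ and $n_M^2=\xi_M(-1)$, the loop $t^{\xi_M}n_M$ lies in $X_M$. We put
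\[\tau=w_M\theta_0,\qquad\nu_M=\xi_G-\xi_M,\qquad\gamma^M_\mu=t^\mu\cdot(t^{\xi_M}n_M)\quad(\mu\in X_*(T)).\]

\begin{lem}\label{regular}
The orbits in $X_M$ with $M$-regular $\lambda$ are represented without repetition by the $\gamma^M_\mu$, where $\mu\in X_*(T)/(1+\tau)X_*(T)$ and $\lambda=\xi_M+\mu-\tau\mu$ is strictly $M$-dominant. The centralizers in $M$ of these parameters are equal to $T^\tau$.
\end{lem}
\begin{proof}
By (O1), we must classify $T(\cO)$-orbits on $X\cap T(F)n_M$. The group $T(F)$ is transitive on this set, by (O2) for $(T,\tau)$. The element $t^\mu$ preserves a $T(\cO)$-orbit if and only if $\tau\mu=\mu$ and $\mu(-1)\in(1-\tau)T$. Checking on the three indecomposable lattices with involution, we see that this means $\mu\in(1+\tau)X_*(T)$.
\end{proof}

\subsection{Sheaves}
We need a version of $\cX$ with moving points. Let $J$ be a finite set. For a $\bC$-algebra $A$ and $s\in\bA^J(A)$, let $\hat A$ be the completion of $A[t]$ along $f=t^2\prod_j(t^2-s_j^2)$. Let $\cX_J\to\bA^J$ be the stack of $\gamma\in G(\hat A[1/f])$ with $\gamma\theta(\gamma)=1$, modulo $G(\hat A)$. Thus $\cX_\emptyset=\cX$. A \emph{bounded part} is defined by bounding the poles of $\gamma$. A \emph{chart} is a formally smooth map from a scheme of finite type to a bounded part.

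Charts come from a global model, as in \cite{GN}. Let $\cZ_J$ classify $s$, a $G$-bundle $\cE$ on $\bP^1$, and a $\theta$-equivariant structure on $\cE$ away from $f=0$ whose fibre at $\infty$ is isomorphic to the trivial one. Its bounded parts are Artin stacks locally of finite type. The restriction $\cZ_J\to\cX_J$ is surjective by (O2). It is formally smooth, because equivariant bundles on affine schemes, and their isomorphisms, lift along nilpotent thickenings.

\begin{lem}
Let $S\to\cY$ be a chart of a bounded part, and let $S'=\on{Spec}A\to\cY$ be a map with $S'$ of finite type. \'Etale locally, $S'\times_\cY S$ is a torsor under a pro-unipotent group over a smooth $S'$-scheme.
\end{lem}
\begin{proof}
Let $\gamma$ be the loop on $S'$. The two eigenspaces of $\theta_\gamma$ on $\fg(\hat A[1/f])$ are Tate modules. By \cite[Theorem 3.4]{Dr}, they locally have lattices with projective quotients; let $\Lambda$ be the sum of two such lattices. For $m\gg0$, the group $K=\exp(f^m\Lambda)$ is a $\theta_\gamma$-stable pro-unipotent subgroup of $G(\hat A)$. By \eqref{sqrt}, the fibre product is a $K^{\theta_\gamma}$-torsor over the scheme of pairs $(\gamma'\in S,Kg)$ with $g\cdot\gamma'\in K\gamma$. This scheme is of finite type and formally smooth over $S'$.
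\end{proof}

So the bounded parts are placid stacks \cite{BKV}; for $J=\emptyset$ see also \cite{CY2}. We define $D(\cX_J,k)$ by descent from charts, using constructible complexes in the classical topology with bounded support.

For an equivariant vector bundle $\cK$ on $\bP^1$, the holomorphic Lefschetz formula computes the invariant part of the Euler characteristic:
\begin{equation}\label{RR}
\on{eu}(\cK)^\theta=\tfrac12\on{eu}(\cK)+\tfrac14\on{tr}(\theta|\cK_0)+\tfrac14\on{tr}(\theta|\cK_\infty).
\end{equation}
The relative dimension of $\cZ_J\to\cX_J$, measured against a $\theta_\gamma$-stable lattice, is $-\on{eu}(\cK)^\theta$, where $\cK\subset\on{ad}\cE$ is defined by the lattice. As $\deg\on{ad}\cE=0$, this depends only on local data. Hence Verdier duality $\mathbb D$ and the perverse t-structure descend from $\cZ_J$ to $\cX_J$. For a parabolic subgroup in place of $G$, duality descends after a locally constant even shift.

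Let $\rP_k=\Perv(\cX,k)$, and let $d_a$ be the dimension of the preimage of $X_a$ in $\cZ_\emptyset$. Let $\Delta^\bullet_a$ and $\nabla^\bullet_a$ be the $!$- and $*$-extensions of $\cL_a[d_a]$. Put $\Delta_a=\pH^0\Delta^\bullet_a$ and $\nabla_a=\pH^0\nabla^\bullet_a$, and let $\IC_a$ be the image of $\Delta_a\to\nabla_a$. The last result of Chen and Yi that we need is:
\begin{itemize}
\item[(O4)] $\rP_\bC$ is semisimple \cite[Theorem 36]{CY2}, \cite[Proposition 2.3]{C2}.
\end{itemize}

If the finiteness of stalks is dropped, every perverse sheaf on $\cX$ is the union of its constructible subobjects. This follows by induction on the number of orbits, since the component groups are finite. Moreover restriction of scalars is t-exact and monadic. Hence, for any map $k\to k'$,
\begin{equation}\label{scalars}
\Ind\rP_{k'}\cong\{k'\text{-modules in }\Ind\rP_k\},
\end{equation}
and $\rP_{k'}$ consists of the Noetherian objects.

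\begin{lem}\label{formal}
Let $k$ be a field of characteristic different from $2$.

(1) $\Ext^1(\Delta_a,\nabla_b)=0$ for all $a,b$.

(2) For $N\in\rP_k$ we have $[N]\le\sum_a\dim\Hom(\Delta_a,N)[\nabla_a]$. If equality holds, $N$ has a filtration with subquotients of the form $\nabla_a$. Dually, $[N]\le\sum_a\dim\Hom(N,\nabla_a)[\Delta_a]$.

(3) Let $C\in{}^pD^{\le0}(\cX,R)$. Suppose that its stalk on $X_b$ in degree $-d_b$ is $H^{2n}_c(Y,\cL)$, where $\dim Y\le n$ and $\cL$ has rank one and monodromy $\pm1$. Then this stalk is free, with a basis indexed by the $n$-dimensional components of $Y$ on which $\cL$ is generically trivial. Moreover $\dim\Hom(\pH^0(C\otimes k),\nabla_b)$ does not depend on $k$.
\end{lem}
\begin{proof}
(1) This group embeds in $\Hom(\Delta^\bullet_a,\nabla^\bullet_b[1])$, which is zero or the first cohomology of a $2$-group.

(2) Filter $N$ by supports, adding one orbit at a time. The subquotient attached to an orbit embeds in the sum of the $\Hom(\Delta_a,N)\otimes\nabla_a$ over the $a$ on that orbit.

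(3) A component with nontrivial monodromy contributes $R/2R=0$. The Hom space is dual to the $\cL_b$-isotypic part of $H^{2n}_c(Y,\cL)\otimes k$, and the isotypic decomposition is defined over $R$.
\end{proof}

\section{Fusion}\label{s:fusion}
We write $V*N$ for the Hecke action of $V\in\Rep(\LG_k)$, always with $V$ projective over $k$. Let $V_\nu$ be the Weyl module with highest weight $\nu$. It corresponds to the perverse $!$-extension from the Schubert cell $\Gr^\nu$ \cite{MV}.

Call a complex on $\cX_J$ \emph{admissible} if its pullback to $\cZ_J$ is universally locally acyclic over $\bA^J$ and is perverse after a shift by $|J|$. Let $\mathring\bA^J$ be the locus where the points $0,\pm s_j$ are distinct. We use the usual consequence of the t-exactness of nearby cycles: a universally locally acyclic complex that is admissible over $\mathring\bA^J$ is admissible, it is the intermediate extension from there, and its restrictions to linear subspaces are admissible. In particular, morphisms of admissible complexes extend uniquely from $\mathring\bA^J$.

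Put $\Hk=G(\cO)\backslash G(F)/G(\cO)$. Expanding $\gamma$ at the $s_j$ and at $0$ gives
\begin{equation}\label{fact}
\cX_J|_{\mathring\bA^J}\cong\mathring\bA^J\times\Hk^J\times\cX.
\end{equation}
Let $V^j\in\Rep(\LG_k)$ for $j\in J$, and let $N\in\rP_k$. Consider the stack of bundles with an equivariant structure regular away from $0$, together with a modification at the points $s_j$. It carries the twisted product of the fusion of the $V^j$ with $N$, which is universally locally acyclic over $\bA^J$. Keeping only the modified bundle defines an ind-proper map to $\cX_J$, which is an isomorphism over $\mathring\bA^J$. The direct image $\cF_J$ is $(\boxtimes_jV^j)\boxtimes N$ over $\mathring\bA^J$, so it is admissible. Its fibre at $0$ is $(\bigotimes_jV^j)*N$.

\begin{lem}\label{exact}
(1) The functor $V*-$ is t-exact, for any $k$.

(2) For $\gamma\in X_b$, the variety $Y(\nu,a,\gamma)=\{g\in\Gr^\nu\mid g^{-1}\cdot\gamma\in X_a\}$ has dimension at most $\frac12(\dim\Gr^\nu+d_a-d_b)$.

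(3) $\dim\Hom(V_\nu*\Delta_a,\nabla_b)$ is the same for all fields of characteristic different from $2$.

(4) For $k=\bC$, the support of $V_\nu*\IC_a$ is $\overline{G(\cO)t^\nu G(\cO)}\cdot\overline X_a$.
\end{lem}
\begin{proof}
Part (1) holds because $\cF_J$ is admissible. So the convolution $C$ of the $!$-extension from $\Gr^\nu$ with $\Delta^\bullet_a$ lies in ${}^pD^{\le0}$, and $\pH^0C=V_\nu*\Delta_a$. The stalk of $C$ at $\gamma$ is $R\Gamma_c(Y(\nu,a,\gamma),\cL_a)[\dim\Gr^\nu+d_a]$. Taking $\cL_a$ trivial gives (2), and Lemma \ref{formal}(3) gives (3).

If $X_b$ is open in the set in (4), the fibre of the convolution map over $\gamma$ has dimension $\dim\Gr^\nu+d_a-d_b$, and $Y(\nu,a,\gamma)$ is dense in it. By (2) this dimension is zero, so the stalk at $\gamma$ does not vanish.
\end{proof}

The involution $g\mapsto\theta(g)^{-1}$ of $\Hk$ extends to the Hecke stacks with moving points, covering $s\mapsto-s$. It therefore induces a symmetric monoidal involution $\sigma$ of $\Rep(\LG_k)$, with $\sigma V_\nu\cong V_{\check\theta\nu}$. The change of sign $s_j\mapsto-s_j$ acts on $\cX_J$, trivially on the fibre at $0$. In terms of \eqref{fact}, it acts by this involution on the $j$-th factor $\Hk$. So it carries $\cF_J$ to the complex obtained by replacing $V^j$ with $\sigma V^j$. Taking $|J|=1$ and restricting to $0$, we get natural isomorphisms
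\[\kappa_{V,N}:V*N\cong\sigma V*N.\]

\begin{lem}\label{kappa}
With $c$ denoting the commutativity constraint, we have
\[\kappa_{V,V'*N}=c\,(1_{V'}*\kappa_{V,N})\,c,\qquad
\kappa_{V\otimes V',N}=\kappa_{V,\sigma V'*N}\,(1_V*\kappa_{V',N}),\qquad
\kappa_{\sigma V,N}\,\kappa_{V,N}=1.\]
\end{lem}
\begin{proof}
Take $J=\{1,2\}$. Signed permutations act on the collection of the $\cF_J$, since they do so over $\mathring\bA^J$. We compute their action at the origin. Restricting first to $s_2=0$, we see that changing the sign of $s_1$ gives $\kappa_{V,V'*N}$. Restricting to $s_1=0$, we see that changing the sign of $s_2$ gives $1_V*\kappa_{V',N}$. Restricting to $s_1=s_2$, we see that changing both gives $\kappa_{V\otimes V',N}$, and that the transposition gives $c$ up to the usual parity sign. The identities are now relations among signed permutations. The parity sign occurs twice in the first one and cancels.
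\end{proof}

These are the relations of a braided module category, familiar from quantum symmetric pairs \cite{Ko}. They lead to a spectral action. For sheaves with complex coefficients on the twistor side, a spectral action is constructed in \cite{C2}.

Let $\omega$ be the fibre functor of $\Rep(\LG_R)$ and let $\LG^-=\on{Isom}^\otimes(\omega,\omega\sigma)$. Then $\LG\sqcup\LG^-$ is a group scheme over $R$, and $\LG^-$ acts on $\LG$ in the inner class of $\check\theta$. Put
\[\LX=\{x\in\LG^-\mid x^2=1\}.\]
Since $2$ is invertible, $\LX$ is smooth, $R[\LX]^{\LG}$ is finite \'etale over $R$, and the geometric fibres of $\LX\to\on{Spec}R[\LX]^{\LG}$ are the orbits \cite[Appendix A]{DHKM}. So for $x\in\LX(R)$ the centralizer $\LK_x$ is smooth, and $\LG/\LK_x$ is open and closed in $\LX$.

\begin{prop}\label{spectral}
The ring $R[\LX]^{\LG}$ acts on the identity functor of $\rP_R$, compatibly with the Hecke action. For $x\in\LX(R)$, let $\rP^x_R$ be the direct summand on which it acts by evaluation at $x$. The Hecke action on $\rP_R^x$ extends to an action $E\star N$ of $\Rep(\LK_x)$, which is exact in $E$ if $N$ is torsion-free.
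\end{prop}
\begin{proof}
The ind-object $\tilde N=R[\LG]*N$ is a $\LG$-equivariant Hecke eigenobject: it comes with isomorphisms $V*\tilde N\cong\omega V\otimes\tilde N$. The functor $N\mapsto\tilde N$ is an equivalence from $\Ind\rP_R$ to such objects, with inverse given by invariants; this device is taken from \cite{AG}. Now $\kappa_{V,\tilde N}$ is a matrix in $\Hom(\omega V,\omega\sigma V)\otimes\End(\tilde N)$. The three identities of Lemma \ref{kappa} say that its entries commute with the Hecke isomorphisms, that they define an equivariant ring homomorphism $R[\LG^-]\to\End(\tilde N)$, and that this factors through $R[\LX]$. Invariant functions then act on $N$.

If $N\in\rP_R^x$, then $\tilde N$ is an equivariant module over $R[\LG/\LK_x]$. By flat descent, taking its fibre $N_x$ at $x$ identifies $\Ind\rP^x_R$ with the $\LK_x$-equivariant Hecke eigenobjects on which $\kappa$ acts through $x$. Define $E\star N$ by $(E\star N)_x=E\otimes N_x$. This object is constructible, because $\LG/\LK_x$ is affine and so $E$ is a quotient of a representation of $\LG$.
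\end{proof}

By \eqref{scalars}, the proposition applies to any $R$-algebra $k$. For a field $k$, put $\cA(N,N')=\Hom(N,k[\LG]*N')$, so that
\[\Hom(V*N,N')=\Hom_{\LG}(V,\cA(N,N')).\]
If $0\ne N\in\rP^x_k$, then $\cA(N,N)$ is an equivariant algebra over $k[\LG/\LK_x]$. Its fibre $\cA_x$ at $x$ satisfies $\Hom(E\star N,E'\star N)=\Hom_{\LK_x}(E,E'\otimes\cA_x)$. Hence the map
\begin{equation}\label{unit}
k[\LG/\LK_x]\to\cA(N,N)
\end{equation}
is injective, and it is bijective if and only if $E\mapsto E\star N$ is fully faithful.

\section{Constant terms}\label{s:CT}
Let $P=MU$ be a $\theta_0$-stable standard parabolic subgroup, and write $\rP_{M,k}$ and $\LX_M$ for the objects attached to $M$. We have maps $\cX_M\xrightarrow{\iota}\cX_P\xrightarrow{q}\cX$, and we consider the functor $\iota^!q^*$, where $\iota^!=\mathbb D\iota^*\mathbb D$.

Adding a deep level structure at $\infty$ to $\cZ_J$ gives charts $S$ on which $\bGm$ acts through $\nu_M$. Their fixed loci and attractors are charts for $M$ and $P$. On these charts $\iota^!q^*$ is hyperbolic restriction, up to an even shift. Recall that hyperbolic restriction is Verdier dual to the one for the opposite action \cite{Br}, and that it commutes with base change and nearby cycles \cite{Ri}.

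\begin{prop}\label{CT}
(1) After a locally constant shift, $\iota^!q^*$ is t-exact for any $k$. Denote the resulting functor by $\CT_M:\rP_k\to\rP_{M,k}$.

(2) There are isomorphisms $\CT_M(V*N)\cong V|_{\LM}*\CT_M(N)$ that make $\CT_M$ a module functor commuting with $\kappa$. If $k$ is an $R$-algebra, $\CT_M$ is thus compatible with Proposition \ref{spectral} through an embedding $\LX_M\subset\LX$.

(3) $\dim\Hom(\CT_M\Delta_a,\nabla_b)$ is the same for all fields of characteristic different from $2$.
\end{prop}
\begin{proof}
Let $s\in S$ be a fixed point over $\gamma=t^\lambda y\in X_M\cap X_c$. Write $S_a$ for the preimage of $X_a$, and $S_s^+$ for the set of points attracted to $s$. Let $n^+,n^0,n^-$ be the dimensions of the positive, zero and negative weight spaces of $T_sS_c$. Then $n^0$ is the dimension of the stratum of the fixed locus through $s$.

The number $n^+-n^-$ is locally constant on the fixed locus. Indeed, up to a constant, $n^\pm$ is $-\on{eu}(\cK^\pm)^\theta$, where $\cK^\pm=\fu^\pm_\cE\cap\theta(\fu^\pm_\cE)$. In \eqref{RR}, the trace at $0$ is the trace on the centralizer of $\lambda$ in $\fu^\pm$. By duality, the traces are the same for both signs. Finally, $\deg\cK^+-\deg\cK^-=2\deg\fu_\cE-\sum_{\alpha\in\fu}\langle\alpha,\lambda\rangle$ is locally constant.

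Next we claim that
\begin{equation}\label{attr}
\dim(S^+_s\cap S_a)\le n^++\tfrac12(d_a-d_c).
\end{equation}
The scheme $S_s^+$ is a chart of a bounded part of $U(\cO)\backslash(X\cap U(F)\gamma)$. By \eqref{sqrt}, the map $U(F)\to X\cap U(F)\gamma$ is a $U(F)^{\theta_\gamma}$-torsor with a section. Let $\nu=2n\nu_M$ with $n\gg0$. Then $t^\nu\cdot\gamma=\gamma$, and over our bounded part the section takes values in $t^{-\nu}U(\cO)t^\nu$. So $g\mapsto g^{-1}\cdot\gamma$ defines a second chart, closed in $U(\cO)t^\nu\subset\Gr^\nu$. In this chart, the part over $X_a$ has dimension at most $\frac12(\dim\Gr^\nu+d_a-d_c)$, by Lemma \ref{exact}(2). The part over $X_c$ contains the orbit of $t^\nu$ under $U(\cO)\cap U(F)^{\theta_\gamma}$. That orbit has dimension $\frac12\dim\Gr^\nu$, because $\fu(F)$ is obtained from $\fu(F)^{\theta_\gamma}$ by a quadratic extension of scalars. The difference between the dimensions of the two parts near the base point is the same in both charts. Every component of $S_s^+\cap S_a$ has $s$ in its closure, so \eqref{attr} follows.

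The hyperbolic restriction of $\Delta_a^\bullet$ has stalk $R\Gamma_c(S_s^+\cap S_a,\cL_a)[\dim S_a]$ at $s$. By \eqref{attr}, this lies in degrees at most $(n^+-n^-)-n^0$, and the same holds for any local system on $X_a$. This proves right t-exactness after the shift by $n^+-n^-$. The same estimate for the opposite parabolic and Braden's theorem give left t-exactness. Lemma \ref{formal}(3) gives (3).

For (2), apply $\bigoplus_n\pH^n\iota^!q^*$ to $\cF_J$. The result is admissible. Over $\mathring\bA^J$, the functor is the external product of the corresponding functors for the factors of \eqref{fact}. On $\Hk$ it is the restriction from $\LG$ to $\LM$ \cite[Section 15]{BR}. This commutes with $\sigma$, as $P$ and $M$ are $\theta_0$-stable, which gives $\LX_M\subset\LX$. So the result is the complex $\cF_J$ attached to the $V^j|_{\LM}$ and $\CT_M(N)$. We obtain the required isomorphism at the origin. Its compatibility with tensor products and with $\kappa$ holds because it holds over $\mathring\bA^J$.
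\end{proof}

\section{Compact parameters}\label{s:compact}

\begin{defe}
A compact parameter is a pair $(M,\chi)$ where
\begin{itemize}
\item[(i)] $M$ is a $\theta_0$-stable standard Levi subgroup on whose roots $\tau=w_M\theta_0$ acts by $-1$,
\item[(ii)] $\chi$ is a character of $\pi_0(T^\tau)$ with $\chi(\check\alpha(-1))=-1$ for every simple coroot $\check\alpha$ of $M$.
\end{itemize}
We let $\LK_M\subset\LM$ be the common kernel of the characters in $(1+\tau)X_*(T)$.
\end{defe}

We recall the following description of the KGB space from \cite[Section 4.3]{AA}; see also \cite[Section 6]{CY3}.
\begin{itemize}
\item[(K)] Let $\tau\in\rW\theta_0$ be an involution. The $\LT$-classes of pure involutions that normalize $\LT$ and act on $X^*(\LT)=X_*(T)$ by $-\tau$ are in bijection with the characters $\chi$ of $\pi_0(T^\tau)$. An imaginary simple root $\check\alpha$ of $\LG$ is compact if and only if $\chi(\check\alpha(-1))=-1$.
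\end{itemize}

\begin{lem}\label{KGB}
The set $I$ is in bijection with the set of compact parameters. Here $\LM$ is the Levi factor of a minimal split parabolic subgroup of the involution.
\end{lem}
\begin{proof}
The elements of the KGB space in the class $i$ correspond to the $\LK_i$-orbits on the flag variety, and exactly one orbit is open. An orbit is open if and only if each simple root is either compact imaginary or sent to a negative root. If $M$ is spanned by the roots of the first kind, this says that $\tau=w_M\theta_0$ and that $(M,\chi)$ is a compact parameter.
\end{proof}

We write $i=(M,\chi)$ from now on. In the rest of this section, $k$ is a field of characteristic different from $2$.

\subsection{Compact forms}
Suppose first that $M=G$. For dominant $\mu$, let $\Delta_\mu^\bullet$, $\nabla^\bullet_\mu$ and $\IC_\mu$ be attached to the orbit of $\gamma_\mu=\gamma^G_\mu$ and to $\chi$. Let $\rP^\chi_k$ be the Serre subcategory generated by the $\IC_\mu$, and put $\delta=\IC_0$.

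\begin{prop}\label{compact}
(1) We have $V_\mu*\delta\cong\Delta^\bullet_\mu$ and $V_{-w_0\mu}^**\delta\cong\nabla^\bullet_\mu$.

(2) There is $x\in\LX(R)$, independent of $k$, with $\LK_x=\LK_G$ and $\delta\in\rP_k^x$.

(3) The functor $E\mapsto E\star\delta$ is an equivalence $\Rep(\LK_{G,k})\cong\rP_k^\chi$. There are no extensions between the categories $\rP_k^\chi$ for different $\chi$.
\end{prop}
\begin{proof}
(1) The assertions say that certain complexes defined over $R$ have vanishing stalks, so we may take $k=\bF_p$. Identify the apartment of $T$ in the extended building of $G(F)$ with $X_*(T)_\bR$, so that $t^\nu$ translates by $\nu$. The involution $\theta_{\gamma_0}$ acts on it by $v\mapsto\xi_G+\tau v$, and fixes the special point $\xi_G/2$. Let $\bG$ be the parahoric subgroup of this point. Let $\bI\subset\bG$ be the Iwahori subgroup of the alcove pointing towards $0$.

The orbit $\bG\cdot\gamma_0$ is closed. Its $\bI$-orbits correspond to the orbits of a symmetric subgroup on the flag variety $\bG/\bI$. Since $\theta_{\gamma_0}(\bI)$ is opposite to $\bI$, the orbit $\bI\cdot\gamma_0$ is the open one, and its stabilizer has component group $\pi_0(T^\tau)$. Let $\epsilon$ be the $!$-extension of the local system $\chi$ on it, suitably shifted.

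Let $\pi_\alpha$ be the projection from $\bI\backslash X$ to the quotient by the minimal parahoric $\mathbf P_\alpha\subset\bG$. A fibre of $\pi_\alpha$ meets the open orbit in $\emptyset$ or in $\mathrm{SO}_2/\{\pm1\}$, where the monodromy is $\chi(\check\alpha(-1))=-1$. So $\pi_{\alpha*}$ kills $\epsilon$, and it also kills the $*$-extension. As in \cite{LV}, the two extensions then agree. Indeed, take an orbit of maximal dimension on which the cone between them has nonzero stalks. This orbit is not open, so some $\pi_\alpha$ has finite fibres on it, and $\pi_{\alpha*}$ cannot kill the cone.

Put $C_\mu=G(\cO)t^\mu\bI$, and let $\mathcal J_\mu$ be the $!$-extension of the constant perverse sheaf on $G(\cO)\backslash C_\mu$. We claim that $C_\mu\times^\bI(\bI\cdot\gamma_0)$ maps isomorphically onto the orbit of $\gamma_\mu$, so that
\begin{equation}\label{J}
\mathcal J_\mu*\epsilon\cong\Delta^\bullet_\mu.
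\end{equation}
Let $\bG_v=t^{-\mu}G(\cO)t^\mu$ be the stabilizer of $v=-\mu$. The group $\bG_v\cap\theta_{\gamma_0}\bG_v$ fixes the segment $[v,\theta_{\gamma_0}v]$, which passes through our alcove, so it lies in $\bI$. This gives injectivity. For surjectivity, let $\bG^+$ be the pro-unipotent radical of $\bG$. The group $\bG_v$ contains $T(\cO)$, and at least one of any two root subgroups of $\bG^+$ exchanged by $\theta_{\gamma_0}$. Hence $\bI=(\bI\cap\bG_v)\bG^+=(\bI\cap\bG_v)(\bG^+)^{\theta_{\gamma_0}}$, and the source is a single $G(\cO)$-orbit. This proves the claim.

Now consider Iwahori--Whittaker averaging on $G(\cO)\backslash G(F)$, for a generic character of the pro-unipotent radical of the Iwahori subgroup opposite to $\bI$ in $\bG$. It is t-exact and commutes with $V*-$. It does not kill the $\IC(C_\nu)$, and it takes $\mathcal J_\mu$ to the standard object $\Delta^{\mathcal{IW}}_{\mu+\xi_G/2}$. By \cite[Theorem 3.9]{BGMRR}, applied to the adjoint group,
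\[V_\mu*\Delta^{\mathcal{IW}}_{\xi_G/2}\cong\Delta^{\mathcal{IW}}_{\mu+\xi_G/2}.\]
Hence the kernel and cokernel of the adjunction map $\mathcal J_\mu\to V_\mu*\mathcal J_0$ have no composition factor $\IC(C_\nu)$. This last statement involves no Artin--Schreier sheaf, and passes from the \'etale setting to ours by \cite[Section 6]{BBD}; see \cite{Sa} for a Betti version of the theorem.

The closure of any $\bI$-orbit other than the $C_\nu$ is stable under some $\mathbf P_\alpha$, so its intersection complex is killed by $-*\epsilon$. With \eqref{J}, this gives $\Delta^\bullet_\mu\cong V_\mu*\Delta_0^\bullet$. The boundary of $C_0$ contains no $C_\nu$. So \eqref{J} and its Verdier dual give $\Delta_0^\bullet\cong\nabla_0^\bullet\cong\delta$. The second isomorphism in (1) is dual to the first.

(2) Over $R$ we have $\End(\delta)=R$. So $\delta$ singles out an open and closed subscheme $\LX^0\subset\LX$ whose geometric fibres are orbits. By (1) and Lemma \ref{regular}, over $\bQ$ the module $\cA(\delta,\delta)$ is the sum of the characters in $(1+\tau)X_*(T)$. It contains $\bQ[\LX^0]$, so $\LK_G$ acts trivially on $\LX^0$. A point of $\LX^0$ therefore fixes the derived group, acts on $X^*(\LT)$ by $-\tau$, and has centralizer $\LK_G$. Thus $\LX^0$ is a torsor under the split torus $\LG/\LK_G$, and it has an $R$-point.

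(3) By (1), the functor takes Weyl modules and dual Weyl modules of $\LK_G$ to the $\Delta_\mu^\bullet$ and $\nabla^\bullet_\nu$. The graded Hom between these is $H^*(BT^\tau,k)$ if the orbits agree, and is zero otherwise. So for such pairs the functor is bijective on $\Hom$ and $\Ext^1$, and injective on $\Ext^2$. The same follows for all pairs. Indeed, any module is an iterated extension of Weyl modules shifted by $[n]$, $n\ge0$, and also of dual Weyl modules shifted by $[-n]$. Simple modules go to the $\IC_\mu$, so we get the equivalence. The last assertion follows by the same argument.
\end{proof}

\subsection{General forms}
Let $i=(M,\chi)$ be arbitrary. Proposition \ref{compact} for $M$ gives a sheaf $\delta_{M,\chi}$, a category $\rP^\chi_{M,k}$ and a point $x_i\in\LX_M(R)\subset\LX(R)$. The involution $\on{Ad}x_i$ of $\LG$ fixes the derived group of $\LM$ and acts on $X^*(\LT)$ by $-\tau$. By Lemma \ref{KGB}, it has the Satake diagram of the class $i$, so over $\bC$ it is conjugate to the involution defined by that class. We define the integral model by
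\[\LK_i=\LK_{x_i}.\]
If $x_i$ and $x_j$ are conjugate over $\bC$, then $i$ and $j$ have the same Satake diagram, hence the same $M$.

Let $Z=Z_G(\xi_M,n_M)$ and $A=(T^\tau)^0$. We have $Z_G(A)=M$ and $Z\cap M=T^\tau$. So $A$ is a maximal torus of $Z$, and $\pi_0(T^\tau)$ is a subgroup of the abelian group $\pi_0(Z)$. Choose an extension of $\chi$ to $\pi_0(Z)$. It defines $a_i\in\Pi$ with $X_{a_i}=G(\cO)\cdot\gamma_0^M$. We put $\delta_i=\IC_{a_i}$.

\begin{lem}\label{delta}
(1) For $M$-dominant $\mu$ we have $|\xi_M+\mu-\tau\mu|\ge|\xi_M|$.

(2) $\CT_M(\delta_i)$ has exactly one composition factor in $\bigoplus_{\chi'}\rP^{\chi'}_{M,k}$, namely $\delta_{M,\chi}$.

(3) $\delta_i$ lies in $\rP^{x_i}$, both over $k$ and over $R$.
\end{lem}
\begin{proof}
The scalar product of $\xi_M$ with $\mu-\tau\mu$ is nonnegative. This gives (1), with equality only if $\tau\mu=\mu$.

Suppose that $\gamma^M_\mu\in\overline X_{a_i}$. Then equality holds, and $\gamma_\mu^M\in X_{a_i}$. By (O1), $\gamma^M_\mu=g\cdot\gamma^M_0$ for some $g\in G$ centralizing $\xi_M$. Both centralizers have $A$ as a maximal torus, so we may assume that $g$ normalizes $A$. It then normalizes $M$ and $T=Z_M(\xi_M)$. Its image $w\in\rW$ permutes the simple roots of $M$ and commutes with $\tau$, hence with $\theta_0$. The Tits lift of $w$ is fixed by $\theta_0$ and preserves the pinning of $M$, so it fixes $\gamma_0^M$. Thus $\gamma^M_\mu\in T\cdot\gamma^M_0$.

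So among the orbits of Lemma \ref{regular}, only that of $\gamma_0^M$ meets the support of $\delta_i$. Near this orbit, $\delta_i$ is a local system on a smooth space, and $\CT_M(\delta_i)$ is its restriction. This proves (2). Part (3) follows from (2) and Proposition \ref{CT}(2), since the endomorphisms of $\delta_i$ are scalars.
\end{proof}

Over $R$, the sheaf $\delta_i\subset\nabla_{a_i}$ is torsion-free. So over $R$, and over each field $k$, we obtain an exact module functor
\[\Phi=\bigoplus_i\Phi_i:\bigoplus_{i\in I}\Rep(\LK_i)\to\rP,\qquad\Phi_i(E)=E\star\delta_i.\]

Suppose that each $\rP^\chi_{M,k}$ is a direct summand of $\rP_{M,k}$. Let $\Omega_i:\rP_k\to\Rep(\LK_{M,k})$ be $\CT_M$ followed by the projection to $\rP^\chi_{M,k}\cong\Rep(\LK_{M,k})$. This is an exact module functor, and
\begin{equation}\label{Omega}
\Omega_i\Phi_i(E)=E|_{\LK_M},\qquad\Omega_j\Phi_i=0\quad(j\ne i).
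\end{equation}
Indeed, if $i$ and $j$ have the same $M$, this follows from Lemma \ref{delta}(2) and Proposition \ref{CT}(2). Otherwise $x_i$ and $x_j$ lie in different components of $\LX$.

\section{Complex coefficients}\label{s:zero}
In this section $k=\bC$. By (O4), the functors $\Omega_i$ are defined. Let $\Pi_i$ be the set of $a$ such that $\IC_a$ is a summand of some $V*\delta_i$. For such $a$, the sheaf $\delta_i$ is a summand of $V^**\IC_a$, so $\Omega_i(\IC_a)\ne0$. Hence the $\Pi_i$ are disjoint, and Lemma \ref{delta}(1) gives
\begin{equation}\label{min}
|\lambda_a|\ge|\xi_M|\qquad\text{for }a\in\Pi_i,\ i=(M,\chi).
\end{equation}

\begin{lem}\label{flat}
The dimension of $\Hom(V_{2n\nu_M}*\delta_i,\delta_i)$ is bounded as $n\to\infty$.
\end{lem}
\begin{proof}
Put $\mu=n\nu_M$ and $a=a_i$, and fix $\gamma\in X_a$. By Lemma \ref{formal}(3), it suffices to bound the number of components $Y$ of $Y(2\mu,a,\gamma)$ that have dimension $\dim\Gr^\mu$ and on which $\cL_a$ is generically trivial.

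Regard $\Gr$ as the orbit of the origin $o$ of the extended building. Since the building is a CAT(0) space, the function $h(v)=\on{dist}(v,\theta_\gamma v)$ is convex. If $g^{-1}\cdot\gamma\in X_b$, then $h(go)=|\lambda_b|$.

Let $m:\Gr^{2\mu}\to\Gr^\mu$ send $v$ to the midpoint of $[o,v]$. Choose $b$ such that $m(v)\in Y(\mu,b,\gamma)$ for general $v\in Y$. The fibre of $m|_Y$ over $go$ embeds in $Y(\mu,a,g^{-1}\cdot\gamma)$. By Lemma \ref{exact}(2), the image and the general fibre have dimensions at most
\[\tfrac12(\dim\Gr^\mu+d_b-d_a)\quad\text{and}\quad\tfrac12(\dim\Gr^\mu+d_a-d_b).\]
These add up to $\dim Y$, so both bounds are attained. Also $\cL_a$ is generically trivial on the general fibre. So $V_\mu*\delta_i$ has a nonzero stalk on $X_b$ in degree $-d_b$, and hence a summand with support $\overline X_b$. By \eqref{min}, $h(m(v))\ge|\xi_M|=h(o)=h(v)$. By convexity, $h$ is constant on $[o,v]$.

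Let $\bI^-$ be the Iwahori subgroup attached to the Borel subgroup opposite to $B$. It fixes an initial part of $[o,t^\mu o]$. By (O3), choose representatives $\gamma'\in N_G(T)(F)$ of the finitely many $\bI^-$-orbits in $X_a$. The pair $(\gamma,v)$ is $G(\cO)$-conjugate to some $(\gamma',ut^{2\mu}o)$ with $u\in\bI^-\cap U(\cO)$. If $\gamma'$ has image $t^\lambda w$ in the extended affine Weyl group, then $|\lambda+\varepsilon(w\mu-\mu)|$ is constant for small $\varepsilon\ge0$. Hence $w\mu=\mu$. So $\gamma'\in X_M$ and $t^{2\mu}\cdot\gamma'=\gamma'$.

Put $u_1=t^{-2\mu}u^{-1}t^{2\mu}$. The loop $u_1\cdot\gamma'$ lies in $X_a$, hence in
\[U(F)\gamma'\cap G(\cO)\gamma'G(\cO)=U(\cO)\gamma'U(\cO).\]
This equality holds because the attracting set of a fixed point in a Schubert cell is its $U(\cO)$-orbit. Acting by $U(\cO)$, we bring the loop to the form $u_2\gamma'$ with $u_2\in\theta_{\gamma'}U(\cO)$. Then $u_2=\theta_{\gamma'}(u_2)^{-1}\in U(\cO)$. By \eqref{sqrt}, we get $u_1\in U(\cO)U(F)^{\theta_{\gamma'}}$. Therefore $ut^{2\mu}o=u_3t^{2\mu}o$ for some $u_3\in U(\cO)$ fixing $\gamma'$.

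We have shown that for general $v\in Y$, the pair $(\gamma,v)$ is conjugate to one of the pairs $(\gamma',t^{2\mu}o)$. So the number of components $Y$ is at most the number of $\gamma'$ times the order of the component group of the stabilizer of $\gamma$.
\end{proof}

\begin{lem}\label{ff}
The functor $\Phi$ is fully faithful over $\bC$.
\end{lem}
\begin{proof}
Since the $\Pi_i$ are disjoint, we may fix $i$. Write $x=x_i$, and let $\cA_x$ be the fibre of $\cA(\delta_i,\delta_i)$ at $x$. A nonzero map $V*\delta_i\to\delta_i$ is surjective, so $\Omega_i$ does not kill it. Thus $\Omega_i$ embeds $\cA(\delta_i,\delta_i)$ in $\bC[\LG/\LK_M]$, as an algebra over $\bC[\LG/\LK_i]$. It follows that $\cA_x\subset\bC[\LK_i/\LK_M]$.

The variety $\LK_i/\LK_M$ is the open subset of $\LG/\check P^-$ formed by the parabolic subgroups opposite to their image under $x$. It is the nonvanishing locus of a $\LK_i$-invariant section of the line bundle of weight $2\nu_M$, namely an extremal matrix coefficient of $\on{Ad}_x(g)^{-1}g$. So $\bC[\LK_i/\LK_M]$ is a domain, and as a $\LK_i$-module it is the increasing union of the $V_{2n\nu_M}$. If $\cA_x\ne\bC$, then $\cA_x$ is infinite dimensional. The dimension of $\Hom_{\LK_i}(V_{2n\nu_M},\cA_x)=\Hom(V_{2n\nu_M}*\delta_i,\delta_i)$ is then unbounded, against Lemma \ref{flat}.
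\end{proof}

\begin{thm}\label{zero}
The functor $\Phi$ is an equivalence over $\bC$ and over $\bQ$.
\end{thm}
\begin{proof}
Hom spaces commute with extension of fields. By (O4) and Lemma \ref{ff}, it remains to prove that $\Pi=\bigcup_i\Pi_i$. We do this by counting.

Let $\Lambda=X^*(\LT^{\check\theta})=X_*(T)/(1-\check\theta)X_*(T)$, of rank $r$, and put $\bar\mu=\frac12(\mu+\check\theta\mu)$. Let $n(s)$ be the number of $\mu\in\Lambda$ with $|\bar\mu|\le s$. It is asymptotic to a positive multiple of $s^r$. The group $\rW^{\check\theta}$ permutes the chambers of $X_*(T)_\bR^{\check\theta}$ simply transitively, and singular $\lambda_a$ contribute a term of lower order. So Lemma \ref{regular} gives
\begin{equation}\label{count}
\#\{a\in\Pi\mid|\lambda_a|\le2s\}\sim\frac{|\pi_0(T^{w_0\theta_0})|}{|\rW^{\check\theta}|}\,n(s)=\sum_{i\in I}\frac{n(s)}{|\rW_i|}.
\end{equation}
Here we represent $i$ by an element of $\LT\check\theta$, and put $\rW_i=N_{\LK_i}(\LT)/\LT^{\check\theta}$. The equality follows from (K): the group $\rW^{\check\theta}$ acts on the $\LT$-classes of pure involutions in $\LT\check\theta$, with orbit set $I$ and stabilizers $\rW_i$.

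Let $\mu\in\Lambda$ be far from the walls. Choose a lift $\nu\in X^*(\LT)$ at bounded distance from $\bar\mu$, and let $V$ be the irreducible $\LG$-module with extremal weight $\nu$. The weight $\bar\mu$ of $(\LT^{\check\theta})^0$ has multiplicity one in $V$. It is extremal in the irreducible $\LK_i$-summand $E_\mu\subset V$ containing it. So $E_\mu\cong E_{\mu'}$ implies $\mu'\in\rW_i\mu$. The simple sheaf $\Phi_i(E_\mu)=\IC_a$ is a summand of $V*\delta_i$, so $|\lambda_a|\le2|\nu|+|\xi_M|$. Comparing with \eqref{count}, we find that $\bigcup_i\Pi_i$ has density one in $\Pi$.

Suppose that $a\notin\bigcup_i\Pi_i$. By adjunction, no summand of any $V*\IC_a$ is indexed by $\bigcup_i\Pi_i$. By (O2), there is $\nu_0$ with $\gamma_0^G\in G(\cO)t^{\nu_0}\cdot X_a$. By Lemma \ref{exact}(4), for dominant $\nu$ the support of $V_{\nu+\nu_0}*\IC_a$ contains $\gamma_\nu^G$. So some summand $\IC_b$ satisfies
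\[\xi_G+2\bar\nu\le\lambda_b\le\lambda_a+2\bar\nu_0+2\bar\nu\]
in the dominance order. Thus $\lambda_b-2\bar\nu$ is bounded, and these $b$ have positive density. This is a contradiction.
\end{proof}

\section{Integral coefficients}\label{s:integral}
Let $p$ be an odd prime and $k=\bF_p$. Since $\End(\Delta_{b,R})=R$, the ring $R[\LX]^{\LG}$ acts on $\Delta_{b,k}$ and $\IC_{b,k}$ by evaluation at $x_j$, where $b\in\Pi_j$. Distinct $R$-points of $\on{Spec}R[\LX]^{\LG}$ remain distinct modulo $p$. So every simple object of $\rP_k^{x_i}$ is indexed by some $\Pi_j$ such that $i$ and $j$ have the same $M$. This has two consequences.

First, by \eqref{min}, $\Delta_{a_i,k}$ has no composition factor supported on the boundary. Hence
\begin{equation}\label{clean}
\delta_{i,k}=\Delta_{a_i,k}=\nabla_{a_i,k}=\delta_{i,R}\otimes k.
\end{equation}
In particular, $\Phi$ over $k$ is the restriction of $\Phi$ over $R$ to modules killed by $p$. Second, apply the observation to the group $M$ and use Proposition \ref{compact}(3). We find that $\rP^\chi_{M,k}$ is a direct summand of $\rP_{M,k}$. So the functors $\Omega_i$ are defined over $k$ and satisfy \eqref{Omega}.

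\begin{lem}\label{modp}
Over $k$, the functor $\Phi$ is fully faithful. Its image contains all simple objects and is closed under subquotients.
\end{lem}
\begin{proof}
By \eqref{clean} and Lemma \ref{exact}(3), $\dim\Hom_{\LG}(V_\nu,\cA(\delta_i,\delta_j))$ is the same over $k$ as over $\bC$. So $\cA(\delta_i,\delta_j)=0$ for $i\ne j$. Let $\cA=\cA(\delta_i,\delta_i)$, and let the subscript $\le s$ denote the largest submodule whose weights have norm at most $s$. Lemma \ref{formal}(2) holds in $\Rep(\LG_k)$, with the same proof. It gives
\[\dim\cA_{\le s}\le\sum_{|\nu|\le s}\dim\Hom(V_\nu,\cA)\dim V_\nu=\dim\bC[\LG/\LK_i]_{\le s}.\]
On the other hand, $R[\LG/\LK_i]_{\le s}$ is a saturated submodule of $R[\LG/\LK_i]$, free of this rank. Its reduction embeds in $\cA_{\le s}$ through \eqref{unit}. So \eqref{unit} is bijective, and $\Phi$ is fully faithful.

We show that $\IC_{a,k}$ lies in the image by induction on $|\lambda_a|$. By Theorem \ref{zero}, there is a lattice $E$ with $\Phi(E\otimes\bQ)=\IC_{a,\bQ}$. The sheaf $\Phi(E\otimes k)$ is supported on $\overline X_a$ and restricts to $\cL_a$ on $X_a$. The same is then true of $\Phi(L)$ for one composition factor $L$ of $E\otimes k$. By induction and full faithfulness, $\Phi(L)$ has no simple subobject or quotient supported on the boundary. So $\Phi(L)=\IC_{a,k}$.

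Now every simple subobject of an object $\Phi(E)$ comes from a submodule of $E$. The last assertion follows by induction on the length.
\end{proof}

\begin{lem}\label{lattices}
Over $R$, the functor $\Phi$ is fully faithful. Its image contains all torsion-free objects and is closed under subquotients.
\end{lem}
\begin{proof}
The functor is exact, and it is faithful by Lemma \ref{modp}. Let $N\subset\Phi(E)$. By Theorem \ref{zero}, after shrinking $E$ we may assume that $\Phi(E)/N$ is torsion, hence of finite length. A maximal proper subobject containing $N$ contains $p\Phi(E)$ for some $p$. So it comes from a submodule of $E$, by Lemma \ref{modp}. By induction, $N$ comes from a submodule. Applying this to graphs of morphisms shows that $\Phi$ is full. A torsion-free object embeds in some $\Phi(E)$ by Theorem \ref{zero}.
\end{proof}

It remains to exclude extensions in $\rP_k$ that do not come from representations. The key point is that the standard sheaves have no torsion.

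\begin{lem}\label{torsion}
The surjection $\Delta_{a,k}\to\IC_{a,R}\otimes k$ is an isomorphism. In particular $\Delta_{a,k}$ lies in the image of $\Phi$, and $[\Delta_{a,k}]=[\nabla_{a,k}]$ is the reduction of $[\IC_{a,\bQ}]$.
\end{lem}
\begin{proof}
Put $\on{rk}N=\sum_j\dim\Omega_j(N)$. This function is additive, and $\on{rk}\Phi(E)=\dim E$ by \eqref{Omega}. By Lemma \ref{modp}, it is positive on nonzero objects. By Lemma \ref{lattices}, $\IC_{a,R}=\Phi(E)$ for a lattice $E$, so $\on{rk}(\IC_{a,R}\otimes k)=\on{rk}\IC_{a,\bC}$.

Let $V^M_\mu$ be the Weyl module of $\LK_M$ with highest weight $\mu$, and let $\nabla^{M,\chi}_\mu$ be the costandard object of $\rP^\chi_{M,k}$ with the same label. Lemma \ref{formal}(2) and Proposition \ref{compact} give
\[\on{rk}\Delta_{a,k}\le\sum_{(M,\chi)}\sum_\mu\dim\Hom(\CT_M\Delta_{a,k},\nabla_\mu^{M,\chi})\,\dim V^M_\mu.\]
By Proposition \ref{CT}(3), the right side is the same as over $\bC$, where it equals $\on{rk}\IC_{a,\bC}$. So the kernel of the surjection has rank zero, and it vanishes. The equality $[\Delta_{a,k}]=[\nabla_{a,k}]$ follows from Verdier duality.
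\end{proof}

Theorem \ref{main} is restated as follows.

\begin{thm}\label{final}
The functor $\Phi$ is an equivalence over $R$. It induces an equivalence of module categories $\bigoplus_i\Rep(\LK_{i,k})\cong\rP_k$ for every coefficient ring $k$ in which $2$ is invertible.
\end{thm}
\begin{proof}
First let $k=\bF_p$, and let $N=V_\nu^**\delta_i$. By \eqref{clean} and Lemma \ref{exact}(3), the dimension of $\Hom(\Delta_a,N)=\Hom(V_\nu*\Delta_a,\nabla_{a_i})$ is the same as over $\bQ$. The class $[N]$ is the reduction of the corresponding class over $\bQ$. By Lemma \ref{torsion}, so is each $[\nabla_a]$. Hence equality holds in Lemma \ref{formal}(2), and $N$ is filtered by costandard objects.

The module $k[\LG]$ is filtered by dual Weyl modules. By Lemma \ref{formal}(1), the ind-object
\[Q_k=\bigoplus_ik[\LG]*\delta_i=\bigoplus_i\Phi_i(k[\LG])\]
therefore satisfies $\Ext^1(\Delta_a,Q_k)=0$ for all $a$. Since $\LG/\LK_i$ is affine, $k[\LG]$ is an injective $\LK_i$-module containing every simple module. By Lemmas \ref{modp} and \ref{torsion}, the kernel of $\Delta_a\to\IC_a$ and its inclusion in $\Delta_a$ lie in the image of $\Phi$. So every map from this kernel to $Q_k$ extends to $\Delta_a$. It follows that
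\begin{equation}\label{inj}
\Ext^1(\IC_{a,k},Q_k)=0\qquad\text{for all }a.
\end{equation}

Now work over $R$, and let $Q=Q_R\otimes\bQ/R$. This ind-object is divisible, and its $p$-torsion is $Q_{\bF_p}$. Given an extension of $\IC_{a,\bF_p}$ by $Q$, taking $p$-torsion yields an extension by $Q_{\bF_p}$, which splits by \eqref{inj}. So $\Ext^1(N,Q)=0$ for every $N$ of finite length. Since $Q$ contains all simple objects, every torsion object embeds in a finite sum of copies of $Q$. By Lemma \ref{lattices}, it lies in the image of $\Phi$. An arbitrary $N\in\rP_R$ embeds in $N/mN\oplus N/N_{\mathrm{tor}}$, where $m$ kills $N_{\mathrm{tor}}$. By Lemma \ref{lattices} again, $\Phi$ is an equivalence over $R$.

For general $k$, pass to $k$-modules in ind-objects on both sides and use \eqref{scalars}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bijections}]
Define $L_{a,k}$ by $\Phi(L_{a,k})=\IC_{a,k}$. The bijection follows from Theorem \ref{final}, and the multiplicity formula from Lemma \ref{torsion}.
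\end{proof}

The filtration of $V_\nu^**\delta_i$ found above is a geometric counterpart of the theorem of Brundan and van der Kallen on good filtrations for symmetric subgroups \cite{vdK}; see also \cite{BS}. That theorem was not used.

\section{$\mathrm{SL}_2$ example}\label{s:SL2}
Let $G=\mathrm{SL}_2$, so that $\theta_0=1$. The orbits are those of $\pm1$ and of $t^{(2r-1)\check\alpha}n_G$ for $r\ge1$. The latter carry a nontrivial local system $\chi_-$ \cite[Section 9]{CY3}.

\subsection{Odd characteristic}
There are two compact parameters. The parameter $(T,1)$ gives $\LK=\mathrm{PO}_2$, with $\delta$ the constant sheaf on the orbit of $1$. The parameter $(G,\chi_-)$ gives $\LK=\mathrm{PGL}_2$. By Proposition \ref{compact}, the Weyl module of highest weight $2r-2$ goes to the $!$-extension of $\chi_-$ from the orbit of $t^{(2r-1)\check\alpha}n_G$. Over $\bC$, these values agree with the table of minimal $K$-types in \cite[Section 9]{CY3}.

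\subsection{Characteristic two}
\begin{proof}[Proof of Theorem \ref{two}]
Passing to the objects killed by a maximal ideal containing $2$, we may assume that $k$ is a field of characteristic $2$. Lemma \ref{exact}(1) and Proposition \ref{CT}(1),(2) still apply. So $\CT_T$ is an exact module functor. The space $X_T$ consists of the two orbits of $\pm1$.

Let $\delta_\pm$ be the constant sheaves on the closed orbits of $\pm1$ in $X$. Let $a$ be the orbit of $t^{\check\alpha}n_G$ with the constant local system. At $\pm1$, its closure has the chart
\[\{\pm(1+t^{-1}e)\mid e\in\mathfrak{sl}_2,\ e^2=0\}\cong\bC^2/\{\pm1\}.\]
The link is $\bR\bP^3$, and $H^1(\bR\bP^3,k)=k$. So there is an exact sequence
\[0\to\delta_+\oplus\delta_-\to\Delta_a\to\IC_a\to0.\]
In each chart, the attracting set of the vertex meets the open stratum in $\bC^\times$. Hence $\CT_T(\Delta_a)$ has rank one on each orbit of $X_T$. The same holds for $\CT_T(\delta_+\oplus\delta_-)$. Therefore $\CT_T(\IC_a)=0$.

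Suppose that $\rP_k$ is a direct sum of categories $\Rep(K)$. Since $\Delta_a$ is indecomposable, $\delta_+$ and $\IC_a$ correspond to simple modules $L_+$ and $L$ of the same group $K$. As $K$ is closed in $\LG$, the module $L_+\otimes L^*$ is a subquotient of some $V|_K$. So $\delta_+$ is a subquotient of $V*\IC_a$. This gives $\CT_T(\delta_+)=0$, a contradiction.
\end{proof}

\end{document}
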